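\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\vec p}
\newcommand{\vs}{\vec\sigma}

\title{Simultaneous decoding without tilting: a short proof of the general
capacity formulas for classical-quantum multiple access channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubo and Nagaoka recently obtained information-spectrum formulas for the
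capacity region of an arbitrary sequence of two-sender classical-quantum
multiple access channels. Their proof rests on Sen's simultaneous decoding
theorem. Sen's proof of that theorem, and Wilde's simplification of it,
merge several noncommuting tests into one by tilting subspaces in a larger
Hilbert space. We show that the tests need not be merged. The error of the
ordinary square-root measurement is at most the trace norm of the
off-diagonal part of the Gram matrix. That part splits into one piece for
each error pattern, and each piece is bounded using its own test and the
Cauchy--Schwarz inequality. This gives a short, self-contained proof of all
the Kubo--Nagaoka formulas, for any number of senders. We also answer their
question whether the formulas agree for each fixed input distribution.
\end{abstract}

\section{Introduction}

\paragraph{Known results.}
The capacity of an arbitrary sequence of single-user channels was found by
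Verd\'u and Han \cite{VH} in the classical case and by Hayashi and Nagaoka
\cite{HN} in the classical-quantum case. Han \cite{Han} treated the
classical multiple access channel (MAC). For the two-sender
classical-quantum MAC, Kubo and Nagaoka proved an outer bound \cite{KN15}
and recently determined the capacity region \cite[Theorems 1 and 2]{KN}.
Their result is the case $k=2$ of Theorem~\ref{thm:main} below.

The hard part is to achieve the region defined by the spectral inf-mutual
information rates. These rates supply a separate binary test for each
\emph{error pattern}, that is, for each set of senders whose messages might
be decoded wrongly. Classically one intersects the tests, but quantum tests
need not commute. At this point \cite{KN} invokes Sen's one-shot inner bound
\cite{Sen}, which is proved by tilting, smoothing and augmentation. Kubo and
Nagaoka report that they could not verify its proof as written, and they
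omit their own verification (with a larger constant) because of its length.

The simplest earlier proof of such an inner bound that we know is Wilde's
\cite{Wilde}, which removes Sen's smoothing estimates and keeps the tilting.
It has four stages. The output space is enlarged and every message index is
given a weak auxiliary label. The tests are merged by taking the span of
their labelled rejection subspaces, which is controlled by a geometric
estimate on the label vectors. Cheng's inequality \cite{Cheng} is applied to
the square-root measurement of the labelled states. Finally the labels are
removed, at a cost that must be balanced against the geometric estimate.

\paragraph{What is new.}
Lemma~\ref{lem:pack} bounds the error of the square-root measurement of the
\emph{unmodified} output states directly in terms of the separate tests.
Its proof takes about half a page and needs none of the four stages. It uses
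the triangle inequality, Cauchy--Schwarz, and the Powers--St{\o}rmer
inequality, whose three-line proof we include.

With this lemma we prove Theorem~\ref{thm:main} from scratch, using no
result beyond basic matrix analysis. Besides Sen's theorem, the proof in
\cite{KN} uses the hypothesis-testing theorem of \cite{NH}, the
Hayashi--Nagaoka operator inequality, and the single-user formula of
\cite{HN} for degenerate regions. None of these is needed here. As
by-products, we answer a question left open in \cite{KN}
(Theorem~\ref{thm:fixed}) and recover Sen's two-sender bound with a smaller
constant (Remark~\ref{rem:sen}).

\paragraph{Sources of the ideas.}
Analysing the square-root measurement through the Gram matrix is standard
\cite{HJSWW,BK,Mon}. Our splitting is modelled on the mean-zero
decomposition of Cheng, Gao and Berta \cite{CGB} and the telescoping trick
of Colomer and Winter \cite{CW}; see also \cite{Sen24}. Those works treat
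covering and decoupling, and split a state using averaging maps. We treat
decoding, and split the Gram matrix using pinchings. Lemma~\ref{lem:cheng},
needed only for $\eps>0$, is due to Cheng \cite{Cheng}. The converse
arguments (Lemma~\ref{lem:conv} and steps (c) and (d) of
Section~\ref{sec:proof}) are those of \cite{KN15,KN}; they were already
elementary, and we give them in full.

\section{The theorem}

All alphabets are finite and all Hilbert spaces are finite-dimensional.
A \emph{test} is an operator $0\le T\le I$. We write $\{A>B\}$ for the
spectral projection of $A-B$ on $(0,\infty)$, and $\{A\le B\}=I-\{A>B\}$.
There are $k$ senders, and \emph{$S$ always ranges over the nonempty subsets
of $\{1,\dots,k\}$}. For $R\in\R^k$ put $R_S=\sum_{i\in S}R_i$.

A \emph{channel} assigns a state $W_x$ to each input $x=(x_1,\dots,x_k)$.
A \emph{code} has messages $m=(m_1,\dots,m_k)$ with $1\le m_i\le M_i$,
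stochastic encoders $f_i(x_i|m_i)$, and a decoding POVM $(Y_m)$. With
$M=\prod_iM_i$ and $f(x|m)=\prod_if_i(x_i|m_i)$, its error is
\[
\Pe=\frac1M\sum_{m,x}f(x|m)\Tr[W_x(I-Y_m)].
\]

An \emph{input distribution} is a product $p=p_1\times\dots\times p_k$.
For a family $\tau=(\tau_x)_x$ of positive semidefinite operators, put
\[
\kappa_p(\tau)=\sum_xp(x)\Tr\bigl[W_x\{W_x\le\tau_x\}\bigr].
\]
An \emph{alternative} is a family of states $\sigma=(\sigma^S_x)_{S,x}$ in
which $\sigma_x^S$ does not depend on $(x_i)_{i\in S}$. Given $p$, let
$W^S_x$ be the average of $W_x$ over independent $x_i\sim p_i$, $i\in S$,
with the other inputs held fixed. Then $\sigma^W=(W^S_x)_{S,x}$ is an
alternative.

Now fix an arbitrary sequence of channels indexed by $n=1,2,\dots$. The
alphabets and output spaces may depend on $n$. We suppress the index $n$ on
channels, codes, distributions and alternatives, and write $\vp$ and $\vs$
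for sequences of the last two. The \emph{$\eps$-capacity region} $C(\eps)$
is the set of $R\in\R_+^k=[0,\infty)^k$ for which there is a sequence of
codes with $\limsup_n\Pe\le\eps$ and $\liminf_n\frac1n\log M_i\ge R_i$ for
all $i$. Define
\begin{align*}
\underline I_S(\vp)&=\sup\bigl\{r\in\R:\ \lim_n\kappa_p(e^{nr}W^S)=0\bigr\},\\
\cR(\vp)&=\bigl\{R\in\R_+^k:\ R_S\le\underline I_S(\vp)\text{ for all }S\bigr\},\\
K(R\,|\,\vp,\vs)&=\limsup_n\,\kappa_p\Bigl(\sum_Se^{nR_S}\sigma^S\Bigr),\\
\cQ_\eps(\vp,\vs)&=\R_+^k\cap\Cl\bigl\{R\in\R^k:\ K(R\,|\,\vp,\vs)\le\eps\bigr\},
\end{align*}
where $\Cl$ denotes closure.

\begin{theorem}\label{thm:main}
For every sequence of channels,
\begin{equation}\label{eq:main0}
C(0)=\bigcup_{\vp}\cR(\vp)
=\bigcup_{\vp}\bigcap_{\vs}\cQ_0(\vp,\vs)
=\bigcup_{\vp}\cQ_0(\vp,\vs^W),
\end{equation}
and for every $0\le\eps<1$,
\begin{equation}\label{eq:maineps}
C(\eps)=\bigcup_{\vp}\bigcap_{\vs}\cQ_\eps(\vp,\vs)
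=\bigcup_{\vp}\cQ_\eps(\vp,\vs^W).
\end{equation}
\end{theorem}

For $k=2$ these are exactly the two main theorems of \cite{KN}. The sets
$S=\{1\},\{2\},\{1,2\}$ correspond to the indices $1,2,0$ there. The states
$W^S_x$ are there called $\bar W_{p_1,x_2},\bar W_{x_1,p_2},\bar W_{p_1,p_2}$,
and the states $\sigma^S_x$ are called $\sigma_{x_2},\sigma_{x_1},\sigma$.

\section{Decoding with separate tests}

Let $\|\cdot\|_1$ be the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt
norm. We use the Cauchy--Schwarz inequality $\|AB\|_1\le\|A\|_2\|B\|_2$ and
the Powers--St{\o}rmer inequality \cite{PS}
\begin{equation}\label{eq:PS}
\|A-B\|_2^2\le\|A^2-B^2\|_1\qquad(A,B\ge0).
\end{equation}
To prove \eqref{eq:PS}, let $v$ be a unit eigenvector of $A-B$ with
eigenvalue $\lambda$. From $A^2-B^2=A(A-B)+(A-B)B$ and $A+B\ge\pm(A-B)$ we get
$|\langle v,(A^2-B^2)v\rangle|=|\lambda|\,\langle v,(A+B)v\rangle\ge\lambda^2$.
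Now sum over an orthonormal eigenbasis.

Let $(\rho_m)$ be states indexed by the $M$ messages $m=(m_1,\dots,m_k)$.
Their \emph{square-root measurement} and its error are
\[
Y_m=\Omega^{-1/2}\rho_m\Omega^{-1/2},\qquad
\Omega=\sum_m\rho_m,\qquad
\Pe=\frac1M\sum_{l\ne m}\Tr[\rho_lY_m].
\]
Here the inverse is taken on the support of $\Omega$, and the measurement is
completed arbitrarily on the kernel, where all $\rho_m$ vanish. Compressing
a test $T$ to the support changes none of the traces $\Tr[\rho_lT]$, so in
the proofs we may assume that $\Omega$ is invertible. The \emph{error
pattern} of two messages is $d(l,m)=\{i:l_i\ne m_i\}$.

\begin{lemma}\label{lem:pack}
For arbitrary tests $T^S_m$, the square-root measurement satisfies
\[
\Pe\le\sum_S\Bigl(2^{|S|}\sqrt{\alpha_S}+\sqrt{\beta_S}\Bigr),
\]
where
\[
\alpha_S=\frac1M\sum_m\Tr[\rho_m(I-T_m^S)],\qquad
\beta_S=\frac1M\sum_{l,m:\ d(l,m)=S}\Tr[\rho_lT^S_m].
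\]
\end{lemma}

\begin{proof}
We use block matrices indexed by messages. Put $a_m=\sqrt{\rho_m/M}$. Let
$V=(a_m)_m$ be the block row and $D=\diag(a_m)$ the block diagonal matrix
with these entries, so that $\|V\|_2=\|D\|_2=1$. The Gram matrix $G=V^*V$
has blocks $a_la_m$, and its block diagonal part is $D^2$. Let $\Delta_S$ be
the map that keeps the blocks $(l,m)$ with $d(l,m)=S$ and sets all others
to zero. Thus $G-D^2=\sum_S\Delta_S(G)$.

\smallskip\noindent\emph{Step 1: a union bound.}
We have $\sqrt G=V^*(VV^*)^{-1/2}V$, since the right side is positive
semidefinite and squares to $G$. As $VV^*=\Omega/M$, this gives
$\|(\sqrt G)_{lm}\|_2^2=\frac1M\Tr[\rho_lY_m]$. Hence, by \eqref{eq:PS},
\begin{equation}\label{eq:union}
\Pe=\sum_{l\ne m}\|(\sqrt G)_{lm}\|_2^2
\le\|\sqrt G-D\|_2^2\le\|G-D^2\|_1\le\sum_S\|\Delta_S(G)\|_1 .
\end{equation}

\noindent\emph{Step 2: $\Delta_S$ increases the trace norm by a factor of at
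most $2^{|S|}$.}
Let $\mathcal P_i$ be the pinching that keeps the blocks with $l_i=m_i$. It
does not increase the trace norm, because it is the average of the
conjugations by the unitaries $\diag(s_{m_i}I)$ over all
$s\in\{\pm1\}^{M_i}$. The claim follows from
\[
\Delta_S=\prod_{i\in S}(\id-\mathcal P_i)\prod_{i\notin S}\mathcal P_i .
\]

\noindent\emph{Step 3: one pattern at a time.}
Fix $S$. The identity $a_la_m=a_l(I-T^S_m)a_m+a_lT^S_ma_m$ says that
\[
G=V^*U+FD,
\]
where $U$ is the block row with entries $(I-T^S_m)a_m$ and
$F_{lm}=a_lT^S_m$. Since $T^2\le T$ for every test $T$, we have
$\|U\|_2^2\le\alpha_S$ and $\|\Delta_S(F)\|_2^2\le\beta_S$. Since $D$ is
block diagonal, $\Delta_S(FD)=\Delta_S(F)D$. Step 2 and Cauchy--Schwarz
now give
\[
\|\Delta_S(G)\|_1\le2^{|S|}\|V^*U\|_1+\|\Delta_S(F)D\|_1
\le2^{|S|}\sqrt{\alpha_S}+\sqrt{\beta_S}.
\]
Substitute this in \eqref{eq:union}.
\end{proof}

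The tests enter only after \eqref{eq:union} has separated the error
patterns. This is why it does not matter whether they commute.

Lemma~\ref{lem:pack} is the only decoding bound needed for \eqref{eq:main0}.
For $\eps>0$ we cannot afford its constants, but then the definition of $K$
already supplies a single test, and the following known bound applies.

\begin{lemma}[Cheng \cite{Cheng}]\label{lem:cheng}
For every $m$ and every test $T$, the square-root measurement satisfies
$1-\Tr[\rho_mY_m]\le\Tr[\rho_m(I-T)]+\sum_{l\ne m}\Tr[\rho_lT]$.
\end{lemma}

\begin{proof}
(Compare the proof in \cite{Wilde}.) Put $A=\Omega^{-1/4}\rho_m\Omega^{-1/4}$
and $B=\Omega^{1/4}T\Omega^{1/4}$. By Cauchy--Schwarz,
$\Tr B^2=\Tr[(\Omega^{1/2}T)^2]\le\Tr[\Omega T^2]\le\Tr[\Omega T]$.
Since $\Tr[(A-B)^2]\ge0$,
\[
\Tr[\rho_mY_m]=\Tr A^2\ge2\Tr[AB]-\Tr B^2\ge2\Tr[\rho_mT]-\Tr[\Omega T],
\]
which is the claim.
\end{proof}

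\section{One-shot bounds}

Let $\rho$ be a state, let $\tau\ge0$, and let $\Pi=\{\rho>\tau\}$. Then
$\Tr[(\rho-\tau)\Pi]\ge0$, and every test $T$ satisfies
$\Tr[(\rho-\tau)T]\le\Tr[(\rho-\tau)\Pi]\le\Tr[\rho\Pi]$. Therefore
\begin{align}
\Tr[\tau\{\rho>\tau\}]&\le1,\label{eq:NP1}\\
\Tr[\rho\{\rho\le\tau\}]&\le\Tr[\rho(I-T)]+\Tr[\tau T].\label{eq:NP2}
\end{align}

Fix a channel, message sizes $M_i$, and numbers $\gamma_S>0$. Put
\[
M_S=\prod_{i\in S}M_i,\qquad N_S=\prod_{i\in S}(M_i-1).
\]
The \emph{random code from $p$} draws all codewords $X_i(m_i)\sim p_i$
independently. It encodes $m$ as $X(m)=(X_1(m_1),\dots,X_k(m_k))$ and decodes
with the square-root measurement of the states $\rho_m=W_{X(m)}$.

\begin{lemma}\label{lem:direct}
The random code from $p$ satisfies
\begin{align}
\E\Pe&\le\sum_S\Bigl(2^{|S|}\sqrt{\kappa_p(\gamma_SW^S)}
+\sqrt{N_S/\gamma_S}\Bigr),\label{eq:dirA}\\
\E\Pe&\le\kappa_p\Bigl(\sum_S\gamma_SW^S\Bigr)+\sum_SN_S/\gamma_S.
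\label{eq:dirB}
\end{align}
\end{lemma}

\begin{proof}
For each $m$ there are $N_S$ messages $l$ with $d(l,m)=S$, and each of them
has $\E[\rho_l\,|\,X(m)]=W^S_{X(m)}$. Also $X(m)\sim p$. So for any tests
$(T_x)_x$,
\begin{equation}\label{eq:avg}
\E\sum_{l:\ d(l,m)=S}\Tr[\rho_lT_{X(m)}]=N_S\sum_xp(x)\Tr[W^S_xT_x].
\end{equation}
By \eqref{eq:NP1}, this is at most $N_S/\gamma_S$ whenever
$T_x=\{W_x>\tau_x\}$ with $\tau_x\ge\gamma_SW_x^S$.

For \eqref{eq:dirA}, apply Lemma~\ref{lem:pack} with
$T^S_m=\{W_{X(m)}>\gamma_SW^S_{X(m)}\}$. Then
$\E\alpha_S=\kappa_p(\gamma_SW^S)$ and $\E\beta_S\le N_S/\gamma_S$, and the
square root is concave. For \eqref{eq:dirB}, apply Lemma~\ref{lem:cheng}
with $T=\{W_{X(m)}>\sum_S\gamma_SW^S_{X(m)}\}$, take expectations, and
average over $m$.
\end{proof}

Every code has an \emph{induced distribution} $q(x)=\frac1M\sum_mf(x|m)$,
which is a product distribution.

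\begin{lemma}[Kubo and Nagaoka \cite{KN15,KN}]\label{lem:conv}
For every code, with induced distribution $q$, and every alternative $\sigma$,
\[
\kappa_q\Bigl(\sum_S\gamma_S\sigma^S\Bigr)\le\Pe+\sum_S\gamma_S/M_S .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:NP2} with $\rho=W_x$, $\tau=\sum_S\gamma_S\sigma_x^S$ and
$T=Y_m$, and average with the weights $f(x|m)/M$. This bounds the left side by
\[
\Pe+\sum_S\frac{\gamma_S}M\sum_m\Tr[\bar\sigma^S_mY_m],
\qquad\text{where }\bar\sigma^S_m=\sum_xf(x|m)\sigma^S_x .
\]
The state $\bar\sigma^S_m$ does not depend on $(m_i)_{i\in S}$, so the sum of
$\Tr[\bar\sigma^S_mY_m]$ over these indices is at most $1$. The remaining
indices take $M/M_S$ values.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cA_\eps(\vp)$ be the set of $R\in\R^k_+$ such that, for every
$\delta>0$, the random codes from $\vp$ with
$M_i=\lceil e^{n(R_i-\delta)}\rceil$ have $\limsup_n\E\Pe\le\eps$. These
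sizes satisfy
\begin{equation}\label{eq:sizes}
N_S\le e^{n(R_S-|S|\delta)}\le M_S .
\end{equation}
This holds also when some $R_i-\delta$ is negative, so zero rates need no
separate treatment. We prove five inclusions.

\medskip\noindent\textbf{(a)} $\cR(\vp)\subset\cA_0(\vp)$.
Let $R\in\cR(\vp)$ and $\delta>0$. By the definition of $\underline I_S$
there are $r_S>R_S-\delta$ with $\kappa_p(e^{nr_S}W^S)\to0$. Take
$\gamma_S=e^{nr_S}$. Then $N_S/\gamma_S\to0$ by \eqref{eq:sizes}, so
$\E\Pe\to0$ by \eqref{eq:dirA}.

\medskip\noindent\textbf{(b)} $\cA_\eps(\vp)\subset C(\eps)$.
Let $R\in\cA_\eps(\vp)$. Taking $\delta=1/j$, we find $n_1<n_2<\cdots$ such
that for every $n\ge n_j$ some code has $\frac1n\log M_i\ge R_i-1/j$ for all
$i$ and $\Pe\le\eps+1/j$. Use such a code for $n_j\le n<n_{j+1}$, and any
code for $n<n_1$.

\medskip\noindent\textbf{(c)}
$C(\eps)\subset\bigcup_{\vp}\bigcap_{\vs}\cQ_\eps(\vp,\vs)$.
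Let $\vec q$ be the induced distributions of a sequence of codes witnessing
$R\in C(\eps)$. Let $\vs$ be arbitrary, let $\delta>0$, and put
$R'_i=R_i-\delta$ and $\gamma_S=e^{nR'_S}$. Then $\gamma_S/M_S\to0$, so
$K(R'\,|\,\vec q,\vs)\le\eps$ by Lemma~\ref{lem:conv}. Letting
$\delta\to0$ gives $R\in\cQ_\eps(\vec q,\vs)$.

\medskip\noindent\textbf{(d)} $\cQ_0(\vp,\vs^W)\subset\cR(\vp)$.
Suppose that $R\in\R^k$ has $K(R\,|\,\vp,\vs^W)=0$, that is,
$\kappa_p(\Sigma)\to0$ for $\Sigma_x=\sum_Se^{nR_S}W_x^S$. Fix $S$ and
$r<R_S$. Apply \eqref{eq:NP2} with $\rho=W_x$, $\tau=e^{nr}W^S_x$ and
$T=\{W_x>\Sigma_x\}$. Since $\tau\le e^{n(r-R_S)}\Sigma_x$, \eqref{eq:NP1}
gives
\[
\kappa_p(e^{nr}W^S)\le\kappa_p(\Sigma)+e^{n(r-R_S)}\longrightarrow0 .
\]
Hence $R_S\le\underline I_S(\vp)$ for all $S$. These inequalities pass to
the closure.

\medskip\noindent\textbf{(e)} $\cQ_\eps(\vp,\vs^W)\subset\cA_\eps(\vp)$.
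Let $R\in\cQ_\eps(\vp,\vs^W)$ and $\delta>0$. There is $R'$ with
$K(R'\,|\,\vp,\vs^W)\le\eps$ and $R_i'>R_i-\delta$ for all $i$. Take
$\gamma_S=e^{nR'_S}$. Then $N_S/\gamma_S\to0$ by \eqref{eq:sizes}, so
$\limsup_n\E\Pe\le\eps$ by \eqref{eq:dirB}.

\medskip
By (a)--(d),
\[
\bigcup_{\vp}\cR(\vp)\subset C(0)
\subset\bigcup_{\vp}\bigcap_{\vs}\cQ_0(\vp,\vs)
\subset\bigcup_{\vp}\cQ_0(\vp,\vs^W)\subset\bigcup_{\vp}\cR(\vp),
\]
which proves \eqref{eq:main0}. By (c), (e) and (b),
\[
C(\eps)\subset\bigcup_{\vp}\bigcap_{\vs}\cQ_\eps(\vp,\vs)
\subset\bigcup_{\vp}\cQ_\eps(\vp,\vs^W)\subset C(\eps),
\]
which proves \eqref{eq:maineps}. \qed

\section{Two by-products}

Kubo and Nagaoka \cite[Section 3]{KN} ask whether
$\cR(\vp)\subset\cQ_0(\vp,\vs^W)$ holds for each $\vp$, and not only after
taking unions. It does, as one sees by averaging the converse over the
random code.

\begin{theorem}\label{thm:fixed}
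For every $\vp$ and every $0\le\eps<1$,
\[
\cA_\eps(\vp)=\bigcap_{\vs}\cQ_\eps(\vp,\vs)=\cQ_\eps(\vp,\vs^W).
\]
For $\eps=0$ these sets are equal to $\cR(\vp)$.
\end{theorem}

\begin{proof}
By (a), (d) and (e), it suffices to show that
$\cA_\eps(\vp)\subset\cQ_\eps(\vp,\vs)$ for every $\vs$. Let
$R\in\cA_\eps(\vp)$ and $\delta>0$, and put $R'_i=R_i-2\delta$ and
$\gamma_S=e^{nR'_S}$. Apply Lemma~\ref{lem:conv} to every realization of the
random code with $M_i=\lceil e^{n(R_i-\delta)}\rceil$. The family
$\tau=\sum_S\gamma_S\sigma^S$ does not depend on the realization, and
$\kappa_q(\tau)$ is linear in the joint distribution $q$. Moreover
$\E q=p$, because $X(m)\sim p$ for every $m$. Hence, by \eqref{eq:sizes},
\[
\kappa_p(\tau)=\E\kappa_q(\tau)\le\E\Pe+2^ke^{-n\delta}.
\]
Thus $K(R'\,|\,\vp,\vs)\le\eps$, and letting $\delta\to0$ gives
$R\in\cQ_\eps(\vp,\vs)$.
\end{proof}

\begin{remark}[Sen's inner bound]\label{rem:sen}
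Let $k=2$, $\rho=\sum_xp(x)|x\rangle\langle x|\otimes W_x$ and
$\tau_S=\sum_xp(x)|x\rangle\langle x|\otimes W^S_x$. Suppose that three tests
$\Lambda_S$ satisfy $\Tr[\rho\Lambda_S]\ge1-\eps$ and
$M_S\Tr[\tau_S\Lambda_S]\le\eps$. Apply Lemma~\ref{lem:pack} to the random
code with $T^S_m=\langle X(m)|\Lambda_S|X(m)\rangle$. Then
$\E\alpha_S\le\eps$, and $\E\beta_S\le\eps$ by \eqref{eq:avg}. So some code
has
\[
\Pe\le(3+3+5)\sqrt\eps=11\sqrt\eps .
\]
This implies the form of Sen's theorem quoted in \cite[Section 4]{KN}, with
the constant $11$ in place of the $49$ stated by Sen and the $240$ verified
by Kubo and Nagaoka.
\end{remark}

\end{document}
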